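\documentclass{amsart}
\usepackage{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\tilde}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\numberwithin{equation}{section}

\begin{document}

\title[The Two-Spectra Problem for Spherical Schr\"odinger Operators]{The Two-Spectra Problem for Perturbed Spherical Schr\"odinger Operators}
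\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bessel operators, inverse spectral theory, characterization of spectral data}
\subjclass[2020]{Primary 34A55, 34B30; Secondary 34L20, 34L40}

\begin{abstract}
We characterize the spectra of perturbed spherical Schr\"odinger operators with arbitrary real angular momentum $l\ge-\frac12$ and $xq(x)\in L^1(0,1)$ (with an extra logarithm if $l=-\frac12$). Two interlacing sequences are the Dirichlet and Robin eigenvalues of such an operator if and only if they are given exactly by the first order perturbation formula for some potential from the same class. Moreover, the correspondence between the two potentials is a real analytic diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The radial part of a spherically symmetric Schr\"odinger operator on the unit ball has the form
\be
H=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+q(x),\qquad x\in(0,1),\quad l\ge-\frac12,
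\ee
where $l$ is an integer in odd dimensions and a half-integer in even ones. Fix $\beta\in\R$ and let $\mu_n$ and $\lam_n$ be the eigenvalues for the boundary conditions $f(1)=0$ and $f'(1)+\beta f(1)=0$, respectively. They interlace, and we list them as one increasing sequence $(E_1,E_2,E_3,\dots)=(\lam_0,\mu_1,\lam_1,\dots)$. We ask which sequences arise in this way.

For $q\in L^2(0,1)$, spectral data were shown to be global analytic coordinates by P\"oschel and Trubowitz \cite{pt} for $l=0$, by Guillot and Ralston \cite{gr} for $l=1$, and by Serier \cite{se} for all integers $l$ (see also Carlson \cite{car}). Chelkak \cite{ch} characterized the data for $l=0$ and $q\in L^p(0,1)$, $1\le p<\infty$. Albeverio, Hryniv, and Mykytyuk \cite{ahm} did so for integer $l$ and distributions $q\in W^{-1,p}(0,1)$. For real $l$, uniqueness is due to Zhornitskaya and Serov \cite{zs} and to Carlson \cite{car2}.

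Our starting point is the work of Kostenko, Sakhnovich, and Teschl \cite{kst}, who admit every real $l\ge-\frac12$ and every real $q$ with
\be\label{class}
\int_0^1w_l(x)|q(x)|dx<\infty,\qquad
w_l(x)=\begin{cases}x,&l>-\frac12,\\ x(1-\log x),&l=-\frac12.\end{cases}
\ee
They prove that the two spectra determine $q$, and they compare $E_n$ with the eigenvalues $E_{l,n}$ for $q=0$:
\be\label{kstas}
\eps_n:=\sqrt{E_n}-\sqrt{E_{l,n}}=O(\eta_n),\qquad \eta_n:=\int_0^1\frac{w_l(x)|q(x)|}{1+nx}dx.
\ee
Many further uniqueness theorems have been found since, see for example \cite{eck}, \cite{et}, \cite{kt}, \cite{lx}, \cite{xybx}. However, the explicit descriptions of spectral data that we know of all require $l$ to be an integer, and so does the recent local solvability theorem in \cite{xybx}. For the class \eqref{class} we know of no such description for any $l$.

We will give one for all $l$. Let $u_n$ be the real normalized eigenfunction belonging to $E_{l,n}$. Our main result, Theorem~\ref{thmmain}, says that a sequence $(E_n)$ comes from a potential satisfying \eqref{class} \emph{if and only if} it is strictly increasing and
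\be\label{born}
E_n=E_{l,n}+\int_0^1p(x)u_n(x)^2dx,\qquad n\in\N,
\ee
for some real $p$ satisfying \eqref{class}. There is no error term. The map $q\mapsto p$ is a real analytic diffeomorphism onto an open convex set, so that $q$ depends on $p$ in a locally Lipschitz way. The same holds for the classes $x^\alpha q(x)\in L^1(0,1)$, $0\le\alpha<1$. As consequences we sharpen \eqref{kstas}, describe all possible Dirichlet spectra, and show for every real $l$ that the data of $L^2$ potentials are precisely the increasing sequences $E_{l,n}+c+s_n$ with $(s_n)\in\ell^2$. We do not treat distributional potentials, so the results of \cite{ahm} are not contained in ours.

To prove surjectivity we solve the problem near $q=0$ and then move finitely many eigenvalues by Darboux transformations. This strategy, like the use of products of solutions, is taken from \cite{pt}; it was carried over to $L^p$ in \cite{ch}. The function $p$ is an analog of the Born approximation studied for the radial Calder\'on problem in \cite{dmmn}. The new step is to show that $p$ exists in the same weighted $L^1$ space as $q$. Instead of reducing to $l=0$, we prove that the factors of the Born series are multipliers for the coefficients in \eqref{born}.

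\section{The spectral map}

Throughout, $l\ge-\frac12$ and $\beta\in\R$ are fixed, $\nu=l+\frac12$, $W(f,g)=fg'-f'g$, and $C$ is a generic constant. If $l<\frac12$ we impose the condition $\lim_{x\to0}x^l((l+1)f(x)-xf'(x))=0$. The eigenvalue $E_n$ belongs to the condition $L_nf=0$, where
\[
L_nf=f(1)\quad(n\text{ even}),\qquad L_nf=f'(1)+\beta f(1)\quad(n\text{ odd}).
\]

We begin with $q=0$. Put $C_l=\sqrt\pi\,2^{-l-1}/\Gamma(l+\frac32)$ and, for $\re\,t>0$,
\[
u(t)=\sqrt{\frac{\pi t}2}J_\nu(t)=C_lt^{l+1}U(t),\qquad
v(t)=-\sqrt{\frac{\pi t}2}Y_\nu(t)=\frac{V(t)}{C_lt^{l}}.
\]
Then $W(v,u)=1$, and $\phi_l(k^2,x)=k^{-l-1}u(kx)$ is the regular solution at energy $k^2$. By \cite[Sect.~9.1]{as} we have, as $t\to0$,
\be\label{small}
U(t)=1+O(t^2),\qquad V(t)=O(t^{2\delta})+\begin{cases}\frac1{2\nu},&\nu>0,\\ \log\frac2t-\gamma,&\nu=0.\end{cases}
\ee
Here $\gamma$ is Euler's constant, $\delta=\min(\nu,\frac12)$ if $\nu>0$, and $\delta=\frac12$ if $\nu=0$. As $t\to\infty$, Hankel's expansions \cite[Sect.~9.2]{as}, which may be differentiated, give
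\be\label{large}
h_\pm(t):=v(t)\pm\I u(t)=\exp\Big(\pm\I\Big(t-\frac{l\pi}2+\frac{l(l+1)}{2t}\Big)\Big)\big(1+O(t^{-2})\big).
\ee
We will often combine this with
\be\label{prod}
uv=\frac{h_+^2-h_-^2}{4\I},\qquad u^2=\frac{h_+h_-}2-\frac{h_+^2+h_-^2}4.
\ee
For large $n$ we have $E_{l,n}=k_n^2$ with $k_n=\frac\pi2(n+l)+O(n^{-1})$, see \cite[Sect.~2]{kst}. Set
\[
T_n(k)=\frac{L_nv(k\,\cdot)}{L_nu(k\,\cdot)},\qquad N_n=\int_0^1u(k_nx)^2dx,
\]
so that $u_n(x)^2=u(k_nx)^2/N_n$. Let $a_n=\frac12l(l+1)$ for even $n$ and $a_n=\frac12l(l+1)-\beta$ for odd $n$. Computing $L_nh_+(k\,\cdot)/L_nh_-(k\,\cdot)$ from \eqref{large}, we find
\[
T_n(k)=\cot\Big(k-\frac\pi2(n+l)+\frac{a_n}k+O(k^{-2})\Big),\qquad|\im\,k|\le1.
\]
Since $k_n$ is a pole of $T_n$, it follows that, uniformly for $|\zeta|=1$,
\be\label{asym}
\begin{aligned}
k_n&=\frac\pi2(n+l)-\frac{2a_n}{\pi n}+O(n^{-2}),& T_n(k_n+\zeta)&=\cot\zeta+O(n^{-2}),\\
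T_{n+1}(k_n)&=\frac{(-1)^n\beta}{k_n}+O(n^{-2}),& N_n&=\frac12+O(n^{-2}).
\end{aligned}
\ee
For the last formula note that $2N_n$ is the value of $u'^2+(1-l(l+1)t^{-2})u^2-uu'/t$ at $t=k_n$, where $uu'=O(n^{-1})$ by the boundary condition. We also record
\be\label{unest}
u_n(x)^2\le C\min(1,nx)^{2l+2},\qquad \sum_{n=1}^\infty\frac{\min(1,nx)^{2l+2}}{n^2}\le Cw_l(x).
\ee

Our potentials will be integrable with respect to a weight of the following kind.

\begin{hypothesis}\label{hyp}
The function $w:(0,1]\to(0,\infty)$ is nondecreasing, $w(x)/x$ is nonincreasing, and $w_l\le Cw$.
\end{hypothesis}

The main examples are $w=w_l$ and $w(x)=x^\alpha$ with $0\le\alpha<1$. We put $w(x)=w(1)$ for $x>1$. Then
\be\label{wprop}
w(x+y)\le w(x)+w(y),\qquad w(tx)\le tw(x)\quad(t\ge1).
\ee
Let $X$ be the complex space $L^1((0,1);w\,dx)$ with norm $\|\cdot\|$, let $X_\R$ be the set of its real elements, and write
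\[
\hat p_n=\int_0^1p(x)u_n(x)^2dx,\qquad p\in X.
\]

We need the following facts from \cite[Lem.~2.2, 2.6, A.1, A.2]{kst}. For $q\in X$ and $z=k^2$, iteration of
\be\label{volt}
\phi(z,x)=\phi_l(z,x)+\frac1k\int_0^x\big(u(kx)v(ky)-v(kx)u(ky)\big)q(y)\phi(z,y)dy
\ee
gives a solution of $Hf=zf$ which satisfies, for $j=0,1$,
\be\label{estphi}
|\partial_x^j(\phi-\phi_l)(z,x)|\le C\Big(\frac x{1+|k|x}\Big)^{l+1-j}\E^{|\im\,k|x}\int_0^x\frac{w_l(y)|q(y)|}{1+|k|y}dy.
\ee
The same bound without the integral holds for $\partial_x^j\phi_l$. A solution with fixed initial values at $x=1$ is $O(x^{-l}(1-\log x))$, locally uniformly in $z$. The iterates are estimated in \cite{kst} through $|q|$ only. Hence these bounds are uniform for complex $q$ in bounded subsets of $X$, and both solutions are entire in $(z,q)$.

For real $q$ we use three more results of \cite{kst}: $\phi$ is the only solution asymptotic to $C_lx^{l+1}$ at $0$ (Cor.~2.3), the estimate \eqref{kstas} holds (Thm.~2.5), and the two spectra determine $q$ (Thm.~2.8(i)).

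The eigenvalues are the zeros of $L_1\phi(z)$ and $L_2\phi(z)$, which are real and simple. By \eqref{estphi} they are bounded from below locally uniformly in $q$. So the implicit function theorem shows that each $E_n$ is real analytic on $X_\R$. Lagrange's identity $(E_n-E_{l,n})\int\phi(E_n)u_n=\int q\phi(E_n)u_n$ gives its derivative at zero:
\be\label{dE}
dE_n(0)p=\hat p_n.
\ee

We first study this linear map. Let $f_n=\phi_l(E_{l,n},\cdot)$, let $g_n$ be the unperturbed solution at the same energy with $L_{n+1}g_n=0$ and $W(g_n,f_n)=1$, and put $e_n=-2(f_ng_n)'$. For large $n$ this reads
\be\label{en}
e_n(x)=-2(uv)'(k_nx)+2T_{n+1}(k_n)\,(u^2)'(k_nx).
\ee
Both derivatives are bounded at infinity and $O(|\log t|)$ at $0$, so $(e_n)$ is bounded in $L^1(0,1)\subseteq X$. Let $\cD$ be the set of $p\in C_c^\infty(0,1)$ with $\int p=0$. If $w(0+)=0$, then $\cD$ is dense in $X$, since the mean can be corrected near $0$ at arbitrarily small cost. Otherwise $X=L^1(0,1)$ and $\overline\cD$ consists of all functions with mean zero.

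\begin{lemma}\label{lemlin}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item[(i)] $\int_0^1e_nu_m^2\,dx$ equals $1$ if $m=n$ and $0$ otherwise.
\item[(ii)] If $p\in X$ and $\hat p_n=0$ for all $n$, then $p=0$.
\item[(iii)] The span of $1,e_1,e_2,\dots$ is dense in $X$. If $w(0+)=0$, the constant function can be omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$, $g$ be unperturbed solutions at energy $\lam$, and let $\varphi$ be a multiple of $\phi_l(z,\cdot)$, $z\ne\lam$. From $W(\varphi,f)'=(z-\lam)\varphi f$ we get
\be\label{brack}
[f,g]'=2\varphi^2(fg)',\qquad [f,g]:=\varphi^2fg+\frac{W(\varphi,f)W(\varphi,g)}{z-\lam}.
\ee
If $f$ is a multiple of $\phi_l(\lam,\cdot)$, then $W(\varphi,f)=(z-\lam)\int_0^x\varphi f$ and $[f,g](0+)=0$. Take $f=f_n$ and $g=g_n$, so that $(fg)(1)=0$. For $\varphi=u_m$ with $m\ne n$, one of the two Wronskians vanishes at $1$, and hence $\int e_nu_m^2=0$. For $\varphi=\phi_l(z,\cdot)$ and $z\to E_{l,n}$ we obtain $2\int f_n^2(f_ng_n)'=-\int f_n^2$.

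(ii) The entire function $F(z)=\int_0^1p(x)\phi_l(z,x)^2dx$ vanishes at the zeros of $G(z)=L_1\phi_l(z)\,L_2\phi_l(z)$, which are simple. On the circles $|k|=\frac\pi2(n+l+\frac12)$, $n$ large, we have $|G(k^2)|\ge C^{-1}|k|^{-2l-1}\E^{2|\im\,k|}$ by \eqref{large}, while
\[
|F(k^2)|\le C|k|^{-2l-1}\E^{2|\im\,k|}\int_0^1\frac{x|p(x)|}{1+|k|x}dx.
\]
The integral tends to zero, so $F=0$ by the maximum principle. The Taylor coefficients of $z\mapsto\phi_l(-z,x)^2$ are positive multiples of $x^{2l+2+2j}$. Thus $\int p\,x^{2l+2+2j}dx=0$ for all $j\ge0$, and $p=0$.

(iii) For $p\in\cD$ we have $\hat p_n=O(n^{-2})$. Indeed, in \eqref{prod} we use $h_+h_-=1+O(t^{-2})$ and integrate the other two terms by parts twice. So $\sum\hat p_ne_n$ converges in $X$, and its sum is $p$ by (i) and (ii).
\end{proof}

We call a sequence $m=(m_n)$ a \emph{multiplier} if there is a bounded operator $M_m$ on $X$ with $(\widehat{M_mp})_n=m_n\hat p_n$ for all $p$ and $n$. By Lemma~\ref{lemlin}, $M_m$ is unique and $M_me_n=m_ne_n$. The multipliers form a commutative unital Banach algebra $\cM$ with norm $\|m\|_\cM=\|M_m\|\ge\sup|m_n|$. It contains all finitely supported sequences.

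Multipliers can be integrated entry by entry: if $m(t)$ has measurable entries and $\|m(t)\|_\cM\le g(t)$ with $g$ integrable, then $\|\int m(t)dt\|_\cM\le\int g$. This is because $X$ is separable and the functionals $p\mapsto\hat p_n$ separate points, so $t\mapsto M_{m(t)}p$ is strongly measurable by Pettis' theorem \cite[Sect.~1.1]{hnvw}.

We call a sequence $s$ \emph{regular} if
\begin{gather*}
s_n=\alpha+\frac{\alpha'+(-1)^n\alpha''}n+r_n,\\
\|s\|_{\rm reg}:=|\alpha|+|\alpha'|+|\alpha''|+\sup_n n^{3/2}|r_n|<\infty.
\end{gather*}
Fix a large $n_0$. Whenever a multiplier is written in terms of $k_n$, its entries with $n<n_0$ are taken equal to the entry with index $n_0$. Write $\xi=(\xi_n)$, $\xi_n=k_n+\zeta$, where $|\zeta|\le1$. Lemmas~\ref{lemcrit} and \ref{lemfac} in the appendix show that
\be\label{regM}
\|s\|_\cM\le C\|s\|_{\rm reg}
\ee
and that, uniformly in $\zeta$ and $0<y\le x\le1$,
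\be\label{key}
\begin{gathered}
\|\xi^{-1}u(\xi x)^2\|_\cM+\|\xi^{-1}u(\xi x)v(\xi x)\|_\cM\le Cw(x),\\
\|\xi^{-2}u(\xi y)^2v(\xi x)^2\|_\cM\le Cw(x)w(y).
\end{gathered}
\ee
We apply these bounds to
\[
A(k)=1+k^l\int_0^1v(kx)q(x)\phi(k^2,x)dx,\quad B(k)=k^l\int_0^1u(kx)q(x)\phi(k^2,x)dx.
\]
Let $\cM'$ be the Banach algebra of bounded $\cM$-valued functions on the circle $|\zeta|=1$ with continuous entries.

\begin{lemma}\label{lemborn}
Assume Hypothesis \ref{hyp}. The maps $q\mapsto A(\xi)$ and $q\mapsto B(\xi)$ from $X$ to $\cM'$ are entire and bounded on bounded sets. Moreover, there is an entire map $P:X\to X$ such that
\be\label{cn}
\widehat{P(q)}_n=c_n(q):=\frac{k_nB(k_n)}{N_n},\qquad n\ge n_0.
\ee
\end{lemma}

\begin{proof}
Iterating \eqref{volt} gives
\be\label{series}
\binom{A(k)}{B(k)}=\sum_{m=0}^\infty\frac1{k^{m}}\int_{0<x_1<\dots<x_m<1}Z(kx_m)\cdots Z(kx_1)\binom10\prod_{i=1}^mq(x_i)dx_i,
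\ee
where
\[
Z=\begin{pmatrix}uv&-v^2\\u^2&-uv\end{pmatrix}.
\]
Each component of the $m$-th integrand is a sum of at most $2^m$ signed monomials, in which every point $x_i$ carries one of the factors $uv$, $u^2$, $v^2$. Read in increasing order of the points, the off-diagonal factors alternate as $u^2,v^2,u^2,\dots$. Pair each $v^2$ with the preceding $u^2$. Then no $u^2$ is left over in $A$, and exactly one is left over in $B$. By \eqref{key}, at $k=\xi$ each monomial together with $k^{-m}$ has norm at most $C^m\prod w(x_i)$ in $\cM$. So the $m$-th term is a continuous homogeneous polynomial in $q$, bounded in $\cM'$ by $(2C\|q\|)^m/m!$. This proves the first claim.

For the second, take $\zeta=0$ and let $x_j$ carry the unpaired factor of a monomial in $B$. Multiplication by $k_n/N_n$ turns this factor $k_n^{-1}u(k_nx_j)^2$ into $u_n(x_j)^2$. The other factors form a multiplier $\mathfrak m$ which does not depend on $x_j$. Integrating over $x_j$ first, we see that the monomial contributes to $c_n$ the $n$-th coefficient of
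\[
\int M_{\mathfrak m}\big(1_{(x_{j-1},x_{j+1})}q\big)\prod_{i\ne j}q(x_i)dx_i\in X,
\]
where $x_0=0$, $x_{m+1}=1$, and the remaining points are ordered. The norm of this element is at most $(C\|q\|)^m/m!$. Summing over all monomials defines $P$.
\end{proof}

We can now replace the estimate \eqref{kstas} by an identity.

\begin{theorem}\label{thmdir}
Assume Hypothesis \ref{hyp}. For every $q\in X_\R$ there is a unique $\Phi(q)\in X_\R$ such that
\be\label{Phi}
E_n(q)=E_{l,n}+\widehat{\Phi(q)}_n,\qquad n\in\N.
\ee
The map $\Phi:X_\R\to X_\R$ is real analytic, $\Phi(0)=0$, and $d\Phi(0)$ is the identity.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemlin}(ii), a solution of \eqref{Phi} in $X$ is unique and real. In view of \eqref{dE}, it suffices to construct an analytic solution near a given $q_0\in X_\R$. Adding a constant to $q$ adds the same constant to all $E_n$ and to $\Phi(q)$, so we may assume $q_0\in\overline\cD$.

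By \eqref{volt},
\[
\Delta_n(k):=\frac{L_n\phi(k^2)}{L_n\phi_l(k^2)}=A(k)-T_n(k)B(k).
\]
Set $D(q)=(\Delta_n(k_n+\zeta)-1)_n$ for $|\zeta|=1$. By \eqref{asym}, \eqref{regM}, and Lemma~\ref{lemborn}, the map $D:X\to\cM'$ is entire and bounded on bounded sets, hence Lipschitz on bounded sets. We can therefore choose a real $q_1\in\cD$ and an open ball $\mathcal U\subset X$ centered at $q_1$ such that $q_0\in\mathcal U$ and $\|D(q)-D(q_1)\|_{\cM'}\le\frac14$ for $q\in\mathcal U$.

The entries of $D(q_1)$ are $O(n^{-2})$, uniformly in $\zeta$. For the terms with $m\ge2$ in \eqref{series} this holds because $u(\xi_nx)$ and $v(\xi_nx)$ are bounded on the support of $q_1$. For $m=1$ it follows from \eqref{large}, \eqref{prod}, $\int q_1=0$, and an integration by parts. By \eqref{regM}, $\|1_{\{n\ge N\}}D(q_1)\|_{\cM'}\le CN^{-1/2}$. Fix $N\ge n_0$ so large that this is at most $\frac14$ and that $|\sqrt{E_n(q_1)}-k_n|<1$ for $n\ge N$. Then
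\[
\ti D(q)=D(q)-1_{\{n<N\}}D(q_1)
\]
has norm at most $\frac12$ on $\mathcal U$. The sequence $\varrho(\zeta)=(2\xi_n/(\xi_n+k_n))_n$ is regular uniformly in $\zeta$. Hence
\[
J(q)=\frac1{2\pi\I}\oint_{|\zeta|=1}\varrho(\zeta)\log\big(1+\ti D(q)\big)\frac{d\zeta}\zeta
\]
defines an analytic map $J:\mathcal U\to\cM$.

We claim that, for real $q\in\mathcal U$,
\be\label{jensen}
E_n(q)-E_{l,n}=c_n(q)\,\E^{-J_n(q)},\qquad n\ge N.
\ee
On the circle $|k-k_n|=1$ we have $|\Delta_n-1|\le\frac12$. By Rouch\'e's theorem, $L_n\phi(k^2)$ has no zero on this circle and exactly one inside. This zero is $\sqrt{E_n(q)}$ for $q=q_1$, and by continuity for all real $q\in\mathcal U$. Pass to the variable $z=k^2$ and let $\mathcal C$ be the image of the circle. Then
\[
\Delta_n=\frac{z-E_n}{z-E_{l,n}}\E^{g(z)},\qquad J_n=\frac1{2\pi\I}\oint_{\mathcal C}\frac{\log\Delta_n}{z-E_{l,n}}dz,
\]
with $g$ holomorphic on and inside $\mathcal C$. The logarithm of the first factor is holomorphic outside $\mathcal C$ and vanishes at infinity, so it contributes nothing to the integral. Thus $\E^{J_n}=\E^{g(E_{l,n})}$, and the residue of $\Delta_n$ at $z=E_{l,n}$ is $(E_{l,n}-E_n)\E^{J_n}$.

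On the other hand, the unperturbed Green function $k^{-1}u(kx)(v(ky)-T_n(k)u(ky))$, $x\le y$, has the singular part $u_n(x)u_n(y)/(E_{l,n}-z)$. So $T_n$ has residue $k_n/N_n$ at $z=E_{l,n}$, and $\Delta_n$ has residue $-c_n$. This proves \eqref{jensen}.

Finally, put $\ti P(q)=M_{\exp(-J(q))}P(q)$. By \eqref{cn} and \eqref{jensen}, the real analytic map
\[
\Phi(q)=\ti P(q)+\sum_{n<N}\Big(E_n(q)-E_{l,n}-\widehat{\ti P(q)}_n\Big)e_n
\]
satisfies \eqref{Phi} on $\mathcal U\cap X_\R$.
\end{proof}

\begin{corollary}\label{coras}
Let $q$ be real and satisfy \eqref{class}, and put $\tau_n=\int_0^1\min(1,nx)^{2l+2}|q(x)|dx$. Then
\[
E_n(q)=E_{l,n}+\hat q_n+O(\eta_n\tau_n).
\]
In particular, $\eps_n=O(\tau_n/n)$ and $\sum|\eps_n|/n<\infty$.
\end{corollary}

\begin{proof}
By \eqref{estphi} we have $c_n=\hat q_n+O(\eta_n\tau_n)$, and $\Delta_n=1+O(\eta_n)$ on $|k-k_n|=1$. Hence $J_n=O(\eta_n)$, and the argument for \eqref{jensen} applies to $q$ for all large $n$. The last two claims follow from \eqref{unest}.
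\end{proof}

Since $\tau_n/n\le2\int_0^1x|q(x)|(1+nx)^{-1}dx$, the logarithm in \eqref{kstas} is not needed for $l=-\frac12$. Moreover, $\eps_n\sim1/\log n$ never occurs, although $\eta_n$ can decay this slowly. A similar integrability property of the scattering phase was found by Kostenko and Teschl \cite{kt}.

We turn to the inverse problem. The next lemma adapts the classical Darboux--Crum transformation, as used in \cite{pt}, to our setting. We put $E_0=-\infty$.

\begin{lemma}\label{lemdar}
Assume Hypothesis \ref{hyp}. Let $n\in\N$, $q\in X_\R$, and $E_{n-1}(q)<t<E_{n+1}(q)$. Then there is a $\ti q\in X_\R$, depending real analytically on $(q,t)$, such that $E_n(\ti q)=t$ and $E_m(\ti q)=E_m(q)$ for $m\ne n$.
\end{lemma}

\begin{proof}
Write $E=E_n(q)$, $s=E-t$, and $f=\phi(E,\cdot)$. Let $g$ solve $Hg=tg$ with fixed real nonzero initial data at $1$ such that $L_{n+1}g=0$. Put $\omega=W(f,g)$. Then
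\be\label{omega}
\omega'=sfg=O(x(1-\log x)),\qquad\omega''=s(2f'g+\omega)=O(1-\log x).
\ee
In particular, $\omega$ is jointly continuous in $x\in[0,1]$ and $(q,t)$.

We show that $\omega$ has no zeros in $[0,1]$. Clearly $\omega(1)\ne0$. With $\phi=\phi(t,\cdot)$ we have
\[
\omega=\frac f\phi W(\phi,g)+\frac{sg}\phi\int_0^xf\phi\longrightarrow W(\phi,g)\qquad(x\to0).
\]
The limit is nonzero because $t$ is not an eigenvalue for $L_{n+1}$. For $t=E$ the function $\omega$ is a nonzero constant. Suppose that a zero appears as $t$ moves away from $E$, and take the first such $t$. Then $\omega$ does not change sign and has an interior zero $x_0$, so $\omega(x_0)=\omega'(x_0)=0$. This forces $f(x_0)=g(x_0)=0$. But then $\omega'=sfg$ has one strict sign in a punctured neighborhood of $x_0$, and $\omega$ changes sign, a contradiction.

Set $\ti q=q-2(\log|\omega|)''$. The bounds \eqref{omega}, and a positive lower bound for $|\omega|$, hold uniformly in a complex neighborhood of $(q,t)$. Hence $\ti q-q$ is analytic with values in $L^1(0,1)\subseteq X$.

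Let $\ti H$ be the new differential expression and $G=g/\omega$. Then $\ti q-q=-2s(Gf)'$ and
\[
\ti HG=tG+\frac{2g'\omega'-g\omega''}{\omega^2}=EG.
\]
Now let $\phi=\phi(z,\cdot)$ and $I=\int_0^xf\phi$, so that $(E-z)I=W(f,\phi)$. We obtain
\[
(\ti H-z)(GI)=GW(f,\phi)-2G'f\phi-G(f\phi)'=-2(Gf)'\phi.
\]
Hence $\ti\phi=\phi-sGI$ solves $\ti H\ti\phi=z\ti\phi$. It is the regular solution, since $GI=o(x^{l+1})$.

Because $(fg)(1)=0$, the initial data of $\ti\phi$ at $1$ are those of $\phi-sI(1)g/\omega(1)$. Thus $L_{n+1}\ti\phi=L_{n+1}\phi$, and at $x=1$
\[
W(f,\ti\phi)=W(f,\phi)-sI=\frac{t-z}{E-z}W(f,\phi).
\]
As $W(f,\cdot)(1)$ is a nonzero multiple of $L_n$, the eigenvalue $E$ has been replaced by $t$ and all others are unchanged.
\end{proof}

This brings us to the main result.

\begin{theorem}\label{thmmain}
Assume Hypothesis \ref{hyp}. The set
\[
\Omega=\{p\in X_\R:\ (E_{l,n}+\hat p_n)_{n\in\N}\text{ is strictly increasing}\}
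\]
is open and convex, and $\Phi:X_\R\to\Omega$ is a real analytic bijection with real analytic inverse.

In particular, $(\mu_n)_{n\ge1}$ and $(\lam_n)_{n\ge0}$ are the two spectra of some $q\in X_\R$ if and only if $\lam_0<\mu_1<\lam_1<\cdots$ and there is a $p\in X_\R$ such that, for all $n$,
\[
\mu_n=E_{l,2n}+\hat p_{2n},\qquad\lam_n=E_{l,2n+1}+\hat p_{2n+1}.
\]
\end{theorem}

\begin{proof}
Convexity is clear. By \eqref{unest} we have $|\hat p_n|\le Cn\|p\|$, and $\hat p_n=o(n)$ by dominated convergence. Since $E_{l,n+1}-E_{l,n}\ge n/C$, the set $\Omega$ is open. Interlacing gives $\Phi(X_\R)\subseteq\Omega$, and $\Phi$ is injective because the two spectra determine $q$. It remains to find a real analytic right inverse near each $p_0\in\Omega$.

By Theorem~\ref{thmdir} and the inverse function theorem, there is such a right inverse $\Psi$ on an open neighborhood $\mathcal V$ of $0$. By Lemma~\ref{lemlin}(iii) there is a real finite combination $d=c+\sum_{n\le N}d_ne_n$ with $p_0-d\in\mathcal V$. For $p$ near $p_0$, the potential $q_p=\Psi(p-d)+c$ is real analytic in $p$ and satisfies
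\[
E_n(q_p)=E_{l,n}+\hat p_n,\qquad n>N.
\]
Choose constants $t_1<\dots<t_N$ which lie below $E_1(q_p)$ and below $E_{l,1}+\hat p_1$ for all $p$ near $p_0$. Using Lemma~\ref{lemdar}, move the $n$-th eigenvalue to $t_n$ for $n=1,\dots,N$ in turn. Then move it to $E_{l,n}+\hat p_n$ for $n=N,\dots,1$ in turn. Since $p\in\Omega$, each new value lies strictly between its current neighbors. The resulting potential $q$ is real analytic in $p$, and $\Phi(q)=p$.
\end{proof}

\begin{remark}
If $w(0+)=0$, and in particular for the class \eqref{class}, the existence of $p$ can be tested directly on the data $s_n=E_n-E_{l,n}$. Namely, $s=\hat p$ for some $p\in X$ if and only if $\sum n^{-2}|s_n|<\infty$ and the limit
\[
p=\lim_{\kappa\to\infty}\sum_{n=1}^\infty\frac{\kappa^2s_n}{\kappa^2+E_{l,n}}e_n
\]
exists in $X$. Sufficiency follows from Lemma~\ref{lemlin}(i). Conversely, if $s=\hat p$, then the series converges absolutely by \eqref{unest}, and its sum is the image of $p$ under the multiplier from Lemma~\ref{lemres}. These operators are uniformly bounded and tend to the identity on the dense span of the $e_n$.
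\end{remark}

\begin{corollary}
Assume Hypothesis \ref{hyp}. A sequence $(\mu_n)$ is the Dirichlet spectrum of some $q\in X_\R$ if and only if it is strictly increasing and $\mu_n=E_{l,2n}+\hat p_{2n}$ for some $p\in X_\R$. The set of all such $q$ is then contractible.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thmdir}. Conversely, $E_{l,n}+\hat p_n$ is increasing for large $n$, so adding multiples of finitely many $e_n$ with odd $n$ brings $p$ into $\Omega$. Finally, $\Phi$ maps the isospectral set homeomorphically onto the intersection of $\Omega$ with an affine subspace, which is convex.
\end{proof}

\begin{corollary}
Let $l\ge-\frac12$. A real sequence $(E_n)$ belongs to a real $q\in L^2(0,1)$ if and only if it is strictly increasing and $E_n=E_{l,n}+c+s_n$ with $c\in\R$ and $s\in\ell^2$. In this case $c=\int_0^1q\,dx$.
\end{corollary}

\begin{proof}
Let $\rho(t)=t^{-1/4}(1+t)^{-3/4}$. By \eqref{large}--\eqref{asym} and \eqref{en}, both $u_n(x)^2-1$ and $\frac12e_n(x)$ are of the form
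\[
-\cos\big(\pi(n+l)x-\pi l\big)+O(\rho(nx)).
\]
The cosines satisfy Bessel's inequality up to a constant. The kernel $\rho(nx)$ is bounded from $L^2(0,1)$ to $\ell^2$ by Schur's test with the weights $x^{-1/2}$ and $n^{-1/2}$. Hence $(\hat p_n-\int p)\in\ell^2$ for $p\in L^2$, and $\sum s_ne_n$ converges in $L^2$ for $s\in\ell^2$.

Take $w=1$. For real $q\in L^1$ we have $\eta_n\tau_n=O(n^{-1}\log n)$. By Corollary~\ref{coras}, the coefficients of $\Phi(q)-q$ are in $\ell^2$. This gives necessity and the value of $c$, and it shows that $\Phi(q)-q\in L^2$. For sufficiency put $p=c+\sum s_ne_n\in L^2\cap\Omega$. Then $q=\Phi^{-1}(p)$ has the required spectra and differs from $p$ by an element of $L^2$.
\end{proof}

\appendix

\section{Some estimates for multipliers}

Here we prove \eqref{regM} and \eqref{key}. We assume Hypothesis~\ref{hyp} and use only the material preceding these two formulas. Each multiplier will be split into a resolvent part, which has an explicit kernel, and a remainder, which can be summed over dyadic blocks in the usual Littlewood--Paley manner.

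\begin{lemma}\label{lemres}
There is a $\kappa_0\ge1$ such that the sequences $\big(\kappa^2/(\kappa^2+E_{l,n})\big)_n$, $\kappa\ge\kappa_0$, are uniformly bounded in $\cM$.
\end{lemma}

\begin{proof}
In terms of the modified Bessel functions put $F(t)=\sqrt tI_\nu(t)$ and $G_j(t)=\sqrt tK_\nu(t)+\alpha_jF(t)$, $j=1,2$. Then
\[
f(x)=\kappa^{-1/2}F(\kappa x),\qquad g_j(x)=\kappa^{-1/2}G_j(\kappa x)
\]
are unperturbed solutions at energy $-\kappa^2$ with $W(g_j,f)=1$. For large $\kappa$ we determine $\alpha_j$ by $L_jg_j=0$. By \cite[Sect.~9.6, 9.7]{as}, $F$ is positive and increasing, $\alpha_j=O(\E^{-2\kappa})$, and
\be\label{modb}
\begin{aligned}
F&\le Ct^{l+1},&|G_j|+t|G_j'|&\le Ct^{-l}(1-\log t),&&t\le1,\\
F&\le C\E^t,&|G_j|+|G_j'|&\le C\E^{-t},&&1\le t\le\kappa.
\end{aligned}
\ee
The derivative of $tI_\nu(t)K_\nu(t)$ is $O(|\log t|)$ at $0$ and $O(t^{-2})$ at infinity, and $\alpha_jF^2$ is monotone and uniformly bounded on $(0,\kappa)$. Therefore
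\be\label{bv}
\sup|fg_j|\le\int_0^1|(fg_j)'|dx\le\frac C\kappa.
\ee

Fix $y\in(0,1)$. The solution $h=g_j(y)f-f(y)g_j$ satisfies $h(y)=0$ and $h'(y)=1$, so it does not depend on $j$. Use \eqref{brack} with $\varphi=u_n$. We have $[h,h](y)=u_n(y)^2/(E_{l,n}+\kappa^2)$. Expand $[h,h]$, taking $j=1$ in the first argument and $j=2$ in the second. Since $[f,f]$ and $[f,g_j]$ vanish at $0$, and $[g_1,g_2]$ vanishes at $1$, we obtain
\[
\frac{u_n(y)^2}{E_{l,n}+\kappa^2}=2\int_0^1Q_y(x)u_n(x)^2dx,
\]
where
\[
Q_y=\begin{cases}
(g_1g_2)(y)\,(f^2)'-(fg_1)(y)\,(fg_2)'-(fg_2)(y)\,(fg_1)'&\text{on }(0,y),\\
-f(y)^2(g_1g_2)'&\text{on }(y,1).
\end{cases}
\]
On $(0,y)$ we use $w(x)\le w(y)$, the monotonicity of $f$, and \eqref{bv} to get $\kappa^2\int_0^yw|Q_y|\le Cw(y)$. On $(y,1)$ we use $w(x)\le xw(y)/y$. With $t=\kappa y$ this gives
\[
\kappa^2\int_y^1w|Q_y|dx\le w(y)\frac{F(t)^2}t\int_t^\kappa s|(G_1G_2)'(s)|ds\le Cw(y).
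\]
The last step follows from \eqref{modb}; for $t\le s\le1$ one uses $t^{2l+1}s^{-2l}\le s$. Thus $p\mapsto2\kappa^2\int_0^1p(y)Q_y\,dy$ is the required operator.
\end{proof}

From now on $K$ runs through $1,2,4,\dots$, and $\N_K=\N\cap[K/2,2K]$. Fix a smooth $\chi$ supported in $[\frac12,2]$ with $\sum_K\chi(n/K)=1$ for $n\in\N$. For $b\ge1/K$ define
\[
\|s\|_{K,b}=\inf\Big\{\int_\R\Big(1+\frac{|\theta|}b\Big)d|\mu|(\theta):\ s_n=\int_\R\E^{\I n\theta}d\mu(\theta)\text{ for }n\in\N_K\Big\},
\]
where $\mu$ runs through complex measures. This seminorm is submultiplicative, is nonincreasing in $b$, and dominates $\max_{\N_K}|s_n|$. Moreover,
\begin{align}
\|s\|_{K,b}&\le\Big(1+\frac\pi b\Big)\|s\|_{\ell^2(\N_K)},\label{S1}\\
\|(\E^{\I n\theta}g(n))_n\|_{K,b}&\le C\Big(1+\frac{|\theta|}b\Big)\max_{0\le j\le3}\ \sup_{[K/4,4K]}K^j|g^{(j)}|.\label{S2}
\end{align}
For \eqref{S1}, take as the density of $\mu$ on $[-\pi,\pi]$ the trigonometric polynomial with the given coefficients. For \eqref{S2}, cut off $g$ smoothly at scale $K$. Its Fourier transform at $\theta'$ is then at most $CK(1+K|\theta'|)^{-3}$ times the maximum on the right. Applied to a regular sequence $s$ with limit $\alpha$, the two bounds give
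\be\label{S3}
\|s-\alpha\|_{K,b}\le\frac CK\Big(1+\frac1b\Big)\|s\|_{\rm reg},\qquad\|s\|_{K,b}\le C\|s\|_{\rm reg}.
\ee

Let $\Sigma_K=\{k:|\arg k|<\frac\pi4,\ K/R<|k|<RK\}$. Here $R\ge10$ is fixed so large that $\xi_n=k_n+\zeta\in\Sigma_K$ for all $K$, $n\in\N_K$, and $|\zeta|\le1$.

\begin{lemma}\label{lemsym}
If $F$ is holomorphic on $\Sigma_K$ and $\theta\in[-1,1]$, then
\[
\|\E^{\I\theta\xi}F(\xi)\|_{K,b}\le C\Big(1+\frac{|\theta|}b\Big)\sup_{\Sigma_K}|F|.
\]
In particular, for $0<x\le1$ and $b\ge x+1/K$,
\be\label{uv}
\|u(\xi x)\|_{K,b}\le C\min(1,Kx)^{l+1},\qquad\|v(\xi x)\|_{K,b}\le C\ \text{ if }Kx\ge1.
\ee
\end{lemma}

\begin{proof}
For bounded $K$ the first claim follows from \eqref{S1}, so let $K$ be large. By \eqref{asym}, the sequence $\sigma_n=\xi_n-\pi n/2$ is regular uniformly in $\zeta$. Fix $r$ with $|\sigma_n|\le r-1$ for all $n$ and $\zeta$. For $G$ holomorphic on $\Sigma_K$ and $n\in\N_K$ we have
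\be\label{cauchy}
G(\xi_n)=\frac1{2\pi\I}\oint_{|\sigma|=r}\frac{G(\pi n/2+\sigma)}{\sigma-\sigma_n}d\sigma,
\ee
and the sequences $((\sigma-\sigma_n)^{-1})_n$ are uniformly regular. Take $G(k)=\E^{\I\theta k}F(k)$. Cauchy's estimates bound the $j$-th derivative of $t\mapsto F(\pi t/2+\sigma)$ on $[K/4,4K]$ by $CK^{-j}\sup|F|$. The first claim now follows from \eqref{S2} and \eqref{S3}.

To get \eqref{uv} for $Kx\le1$, take $F(k)=u(kx)$ and $\theta=0$. For $Kx\ge1$, take $F(k)=\E^{\mp\I kx}h_\pm(kx)$ and $\theta=\pm x$.
\end{proof}

\begin{lemma}\label{lemblock}
For every sequence $s$ and every $b\ge1/K$,
\[
\Big\|\sum_n\chi(n/K)s_ne_n\Big\|\le Cw(b)\|s\|_{K,b}.
\]
\end{lemma}

\begin{proof}
For bounded $K$ this is clear, so let $K$ be large. Insert \eqref{en} and apply \eqref{cauchy} with $\zeta=0$. By \eqref{S3}, the regular factors $T_{n+1}(k_n)$ and $(\sigma-\sigma_n)^{-1}$ can be absorbed into $s$. By the definition of the seminorm and the inequality $w(|\theta|+1/K)\le(1+|\theta|/b)w(b)$, it then suffices to show
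\be\label{Sest}
\|S\|\le Cw\Big(|\theta|+\frac1K\Big),\qquad S(x)=\sum_n\chi(n/K)\E^{\I n\theta}h\big((\pi n/2+\sigma)x\big),
\ee
for $\theta\in\R$, $|\sigma|=r$, and $h=(uv)'$ or $h=(u^2)'$.

For $x\le1/K$ we have $|S(x)|\le CK(1-\log(Kx))$. This part contributes at most $Cw(1/K)$.

For $x>1/K$ we use that, by \eqref{large} and \eqref{prod},
\[
h(t)=\E^{2\I t}a_+(t)+\E^{-2\I t}a_-(t)+O(t^{-3}),\qquad|\arg t|<\frac\pi4,\quad|t|>\frac1R,
\]
with bounded holomorphic $a_\pm$. Let $d_\pm(x)=\operatorname{dist}(\theta\pm\pi x,2\pi\Z)$. Cauchy's estimates and three summations by parts give
\[
|S(x)|\le CK\Big((1+Kd_+(x))^{-3}+(1+Kd_-(x))^{-3}+(Kx)^{-3}\Big).
\]
The last term contributes at most $Cw(1/K)$, since $w(x)\le Kx\,w(1/K)$. For the other two, note that $x\le1$ implies $\pi x=\operatorname{dist}(\pi x,2\pi\Z)\le|\theta|+d_\pm(x)$. Hence \eqref{wprop} gives
\[
w(x)\le(1+Kd_\pm(x))\,w(|\theta|+1/K).
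\]
As $\int_0^1K(1+Kd_\pm(x))^{-2}dx\le C$, this proves \eqref{Sest}.
\end{proof}

\begin{lemma}\label{lemcrit}
Suppose that for some $x\in(0,1]$ and all $K$
\[
\|m\|_{K,x+1/K}\le\min\big((Kx)^\delta,(Kx)^{-1}\big).
\]
Then $m\in\cM$ and $\|m\|_\cM\le Cw(x)/x$. In particular, \eqref{regM} holds.
\end{lemma}

\begin{proof}
For $p\in X$ put
\[
p_K=\sum_n\chi(n/K)m_n\hat p_ne_n=\int_0^1p(y)\sum_n\chi(n/K)m_nu_n(y)^2e_n\,dy.
\]
With $b=x+y+1/K$ we have $\|(u_n(y)^2)_n\|_{K,b}\le C\min(1,Ky)^{2l+2}$. For large $K$ this follows from \eqref{uv} and the regularity of $1/N_n$, and for bounded $K$ from \eqref{unest} and \eqref{S1}. By Lemma~\ref{lemblock} and \eqref{wprop}, $\sum_K\|p_K\|\le C\int_0^1|p(y)|\Theta(y)dy$, where
\[
\Theta(y)=\sum_K\big(w(x)+w(y+1/K)\big)\min(1,Ky)^{2l+2}\min\big((Kx)^\delta,(Kx)^{-1}\big).
\]
The terms containing $w(x)$ add up to at most
\[
\frac{w(x)}x\sum_K\frac{\min(1,Ky)^{2l+2}}K\le C\frac{w(x)}xw_l(y).
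\]
The others add up to at most $Cw(y)$, because $w(y+1/K)\min(1,Ky)\le2w(y)$. Since $w(x)/x\ge w(1)$, we get $\Theta(y)\le Cw(y)w(x)/x$. Thus $M_mp=\sum_Kp_K$ is the required operator. Taking $x=1$ and using \eqref{S3} gives \eqref{regM}.
\end{proof}

\begin{lemma}\label{lemfac}
The estimates \eqref{key} hold.
\end{lemma}

\begin{proof}
Put $r^x_n=(1+(xk_n/\kappa_0)^2)^{-1}$ for $0<x\le1$. Apart from finitely many bounded entries, this is the sequence of Lemma~\ref{lemres} with $\kappa=\kappa_0/x$. Hence $\|r^x\|_\cM\le C$. As a substitute for $V(\xi x)$ we use
\[
\Lambda=\frac{r^x}{2\nu}\quad(\nu>0),\qquad\Lambda=\int_x^1r^t\frac{dt}t+\vartheta r^x\quad(\nu=0),
\]
where
\[
\vartheta_n=\log\frac2{\xi_n}-\gamma+\frac12\log\big(1+(k_n/\kappa_0)^2\big).
\]
The sequence $\vartheta$ is uniformly regular, so $\|\Lambda\|_\cM\le Cw_l(x)/x$ in both cases. For $\nu=0$, evaluating the integral gives
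\be\label{Lam}
\Lambda_n=\log\frac2{\xi_nx}-\gamma+\frac12\log\big(1+(xk_n/\kappa_0)^2\big)-\vartheta_n(1-r_n^x).
\ee

We compare the three sequences in \eqref{key} with three model sequences:
\begin{align*}
m^{(1)}&=C_l^2x(\xi x)^{2\nu}U(\xi x)^2,&\ti m^{(1)}&=\begin{cases}0,&\nu>0,\\C_l^2xr^x,&\nu=0,\end{cases}\\
m^{(2)}&=xU(\xi x)V(\xi x),&\ti m^{(2)}&=x\Lambda,\\
m^{(3)}&=xy(y/x)^{2\nu}U(\xi y)^2V(\xi x)^2,&\ti m^{(3)}&=xy(y/x)^{2\nu}\Lambda^2.
\end{align*}
The models satisfy the bounds in \eqref{key}, since $w_l(x)/x\le w_l(y)/y$ and $w_l\le Cw$. Abbreviate $\|\cdot\|_K=\|\cdot\|_{K,x+1/K}$. By Lemma~\ref{lemcrit} it remains to show
\be\label{diff}
\|m^{(j)}-\ti m^{(j)}\|_K\le C\min\big((Kx)^\delta,(Kx)^{-1}\big)\cdot\begin{cases}x,&j=1,2,\\xy,&j=3.\end{cases}
\ee

Let $Kx\le1$. Lemma~\ref{lemsym} with $\theta=0$, together with \eqref{small} and \eqref{Lam}, yields
\begin{gather*}
\|1-r^x\|_K+\|U(\xi x)-1\|_K+\|U(\xi y)-1\|_K\le C(Kx)^2,\\
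\|V(\xi x)-\Lambda\|_K\le C(Kx)^{2\delta},\qquad\|V(\xi x)\|_K\le C(1-\log(Kx)),
\end{gather*}
and $\|(\xi x)^{2\nu}\|_K\le C(Kx)^{2\nu}$. Now \eqref{diff} follows from submultiplicativity, the logarithms being absorbed by the spare factor $(Kx)^\delta$.

Let $Kx>1$. Here we bound the sequences and their models separately. Lemma~\ref{lemsym} gives $\|r^t\|_K\le C(Kt)^{-2}$ for $x\le t\le1$, and hence $\|\Lambda\|_K\le C(Kx)^{-2}$. This suffices for the models. For the sequences themselves we return to the form \eqref{key} and use \eqref{uv} and $\|\xi^{-1}\|_K\le C/K$. Since $2l+2\ge1$, we obtain
\[
\|m^{(1)}\|_K+\|m^{(2)}\|_K\le\frac CK=\frac{Cx}{Kx},\qquad
\|m^{(3)}\|_K\le\frac{C\min(1,Ky)^{2l+2}}{K^2}\le\frac{Cxy}{Kx}.
\]
This proves \eqref{diff}.
\end{proof}

\end{document}
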